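\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Corollary}[Theorem]{Corollary}
\newtheorem{Proposition}[Theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{Remark}[Theorem]{Remark}
\newtheorem{Example}[Theorem]{Example}

\def\pd{\operatorname{pd}}
\def\depth{\operatorname{depth}}
\def\dstab{\operatorname{dstab}}
\def\astabb{\overline{\operatorname{astab}}}
\def\Ass{\operatorname{Ass}}
\def\Tor{\operatorname{Tor}}
\def\Hom{\operatorname{Hom}}
\def\height{\operatorname{ht}}
\def\aff{\operatorname{aff}}
\def\NN{{\mathbb N}}
\def\ZZ{{\mathbb Z}}
\def\RR{{\mathbb R}}
\def\PP{{\mathbb P}}
\def\1{{\mathbf 1}}
\def\mm{{\mathfrak m}}
\def\nn{{\mathfrak n}}
\def\pp{{\mathfrak p}}
\def\qq{{\mathfrak q}}
\def\G{{\mathcal G}}
\def\R{{\mathcal R}}

\begin{document}

\title[The index of depth stability]{An optimal bound and a general formula\\ for the stability of depth}
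\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Burch and Brodmann proved that $\depth R/I^t\le \dim R-\ell$ for large $t$, where $\ell$ is the analytic spread of $I$. Let $I$ be any ideal of a polynomial ring generated in degrees at most $d$. We show that the inequality holds as soon as $t\ge d^{\ell-2}$, for $I^t$ and for its integral closure, and that no smaller threshold works for both. Consequently, the largest index of stability of the associated primes of $\overline{I^t}$ in $n$ variables is exactly $d^{n-2}$. We also give a formula for the index of depth stability $\dstab(I)$ of every ideal with Cohen--Macaulay associated graded ring. For large classes of such ideals, $\dstab(I)$ is given by a difference of two $a$-invariants, by the degree of an inverse rational map, or by a dilation factor of a lattice polytope. Some hypothesis is needed for results of this kind: deciding whether $\dstab(I)=1$ is EXPSPACE-hard for ideals generated by quadratic monomials and binomials.
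\end{abstract}

\maketitle

Let $R=k[x_1,\dots,x_n]$, where $k$ is a field, and let $\mm=(x_1,\dots,x_n)$. To a nonzero homogeneous ideal $I\subseteq\mm$ one attaches the Rees algebra, the associated graded ring and the fiber ring
$$\R=\bigoplus_{t\ge0} I^t,\qquad \G=\bigoplus_{t\ge0} I^t/I^{t+1},\qquad F=\bigoplus_{t\ge0} I^t/\mm I^t .$$
The analytic spread of $I$ is $\ell=\ell(I)=\dim F$. Improving on Burch \cite{Bu}, Brodmann \cite{Br} showed that $\depth R/I^t$ is constant for large $t$ and that the constant is at most $n-\ell$. It equals $n-\ell$ if $\G$ is Cohen--Macaulay \cite{EH}. These theorems do not say how large $t$ has to be. The first exponent from which the depth is constant is denoted by $\dstab(I)$. Likewise, $\astabb(I)$ is the first exponent from which $\Ass R/\overline{I^t}$ is constant, where the bar denotes integral closure.

Two problems arise. One is to bound these indices \cite[Problems 1 and 2]{Ho2}. The bounds in the literature are mostly for monomial ideals. If such an ideal is generated in degrees at most $d$ and $\ell\ge3$, then $\astabb(I)\le \ell(\ell-1)d^{\ell-2}$ by Hoa and T.~N.~Trung \cite{HoT}. A bound of order $d^{n-1}$ for the associated primes of its ordinary powers was found recently \cite{Tr}. For arbitrary homogeneous ideals, Trung and Zhu \cite{TZ} obtained effective results on the regularity of $\overline{I^t}$.

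The other problem is to describe $\dstab(I)$ explicitly. Lam, N.~V.~Trung and T.~N.~Trung \cite{LTT} solved it for edge ideals by means of matchings and ear decompositions. Wang and Lu \cite{WL} have since found a formula for the whole depth function of an edge ideal. Both methods are tied to graphs.

Our first result applies to every ideal, homogeneous or not.
\medskip

\noindent{\bf Theorem \ref{burch}.}
Let $I\subset R$ be generated in degrees at most $d$, and let $\pp\supseteq I$ be a prime ideal. Let $2\le r\le \ell(I_\pp)$ and $t\ge d^{r-2}$. Then every ideal $L$ with $I^t\subseteq L\subseteq\overline{I^t}$ satisfies
$$\depth (R/L)_\pp\le \height\pp-r.$$

The threshold depends neither on the number of variables nor on the number of generators. It gives $\dstab(I)\le d^{\ell-2}$ whenever $\ell\ge2$ and either $\G$ is Cohen--Macaulay or $\ell=n$. It also gives an effective form of the Cowsik--Nori theorem. The threshold is optimal for all $d$ and $r$, and this settles the problem of bounding $\astabb(I)$ in polynomial rings.
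\medskip

\noindent{\bf Theorem \ref{sharp}.}
For $n\ge2$ and $d\ge1$, the maximum of $\astabb(I)$ over all ideals of $R$ generated in degrees at most $d$ is $d^{n-2}$.
\medskip

Next we turn to formulas. For a graded module $M$, let $a(M)$ be the top degree of its top local cohomology module.
\medskip

\noindent{\bf Theorem \ref{formula}.}
If $\G$ is Cohen--Macaulay with graded canonical module $\omega_\G$, then
$$\dstab(I)=1-a(\omega_\G/\mm\omega_\G).$$
If $\G$ is Gorenstein, then $\dstab(I)=a(\G)-a(F)+1$.
\medskip

The formula holds in any Gorenstein local ring. For a generically complete intersection of height $c$ with Gorenstein $\G$ it gives $\dstab(I)\le \ell-c+1$, a bound free of degrees. The bound $n/2$ for well-covered bipartite graphs in \cite{LTT} is a special case.

For ideals generated in one degree there are more concrete descriptions. Suppose that $\R$ is Cohen--Macaulay and that the rational map defined by $I$ has linear fibers. Then $\dstab(I)$ is the degree of the forms needed to invert that map (Theorem \ref{inversion}). For a normal monomial ideal, $\dstab(I)$ is the least dilation of the exponent polytope which contains a certain kind of cell (Theorem \ref{cell}). The latter statement treats bipartite graphs, nonbipartite graphs with normal edge ideal and polymatroids in the same way.

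Herzog and Qureshi \cite{HQ} asked whether $\dstab(I)<n$ for squarefree monomial ideals. We prove this for all normally torsion-free ones (Theorem \ref{ntf}). Linear bounds were known for special families of these, such as edge ideals of bipartite graphs and cover ideals of unimodular hypergraphs \cite{HaT}.

Finally, the formula of \cite{LTT} can be evaluated in polynomial space. We show that no formula with this property exists once quadratic binomials are allowed as generators (Theorem \ref{hard}).

Section 1 contains the bound and Section 2 its optimality. The formulas are proved in Sections 3, 4 and 5, and the hardness result in Section 6. We use \cite{BH} for canonical modules and local duality, and \cite{SH} for integral closures. All ideals whose powers we study are nonzero and proper.

%%%%%%%%%%%%%%%%%%%%%%

\section{An effective form of Burch's inequality}

The idea is that analytically independent elements become algebraically dependent on a linear subspace, and that large depth would allow us to lift the dependence. Relations of bounded degree were used in a similar spirit in Jelonek's proof of the effective Nullstellensatz \cite{Je}. We need the following homogeneous form of Perron's theorem.

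\begin{Lemma}\label{perron}
Let $K$ be a field and $r\ge2$. Let $g_1,\dots,g_r\in K[z_1,\dots,z_{r-2}]$ have degrees at most $d$. For every $t\ge d^{r-2}$ there is a nonzero form $\Phi\in K[y_1,\dots,y_r]$ of degree $t$ with $\Phi(g_1,\dots,g_r)=0$.
\end{Lemma}

\begin{proof}
The condition on $\Phi$ is linear, so we may assume that $K$ is algebraically closed. We may also assume that some $g_i$ is nonzero. Let $Y\subset\PP^{r-1}$ be the closure of the image of the rational map $(g_1:\dots:g_r)$, and put $e=\dim Y\le r-2$.

A general linear space of codimension $e$ meets $Y$ in $\deg Y$ points, all of which lie in the image. Its equations pull back to $e$ polynomials of degree at most $d$, whose zero set has at least $\deg Y$ irreducible components. B\'ezout's inequality gives $\deg Y\le d^e$. A general projection to $\PP^{e+1}$ shows that $Y$ lies on a hypersurface of degree at most $\deg Y$. Multiply the equation of this hypersurface by a suitable power of $y_1$.
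\end{proof}

\begin{Theorem}\label{burch}
Let $I\subset R$ be generated in degrees at most $d$, and let $\pp\supseteq I$ be a prime ideal. Let $2\le r\le \ell(I_\pp)$ and $t\ge d^{r-2}$. Then every ideal $L$ with $I^t\subseteq L\subseteq\overline{I^t}$ satisfies
$$\depth (R/L)_\pp\le \height\pp-r.$$
\end{Theorem}

\begin{proof}
The assertion is equivalent to $\pd (R/L)_\pp\ge r$. Let $k'$ be an algebraic closure of the residue field of $\pp$. The images of the $x_i$ give a point of $(k')^n$, and the local ring of $k'[x_1,\dots,x_n]$ at this point is a flat local extension of $R_\pp$. This extension preserves the projective dimension, the analytic spread and the inclusions $I^t\subseteq L\subseteq\overline{I^t}$. Translations preserve degrees. So we may assume that $k$ is algebraically closed and $\pp=\mm$. From now on we regard all ideals in $R_\mm$.

The fiber ring $F$ is generated by the classes of the given generators of $I$, and $\dim F\ge r$. Hence there are $r$ of these generators, say $f_1,\dots,f_r$, whose classes are algebraically independent modulo some minimal prime of $F$.

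Assume that $\depth (R/L)_\mm\ge n-r+1$. After a linear change of coordinates, $x_r,\dots,x_n$ is a regular sequence on $(R/L)_\mm$. Put $\qq=(x_r,\dots,x_n)$. Then $\Tor_1(R/\qq,R/L)_\mm=0$, that is,
$$\qq\cap L=\qq L.$$

Regard $g_i=f_i(x_1,\dots,x_{r-1},0,\dots,0)$ as a polynomial in $x_2,\dots,x_{r-1}$ over the field $k(x_1)$. Let $\Phi$ be a form of degree $t$ as in Lemma \ref{perron}. After scaling, its coefficients lie in $k[x_1]$ and are not all divisible by $x_1$. Then
$$\Phi(f_1,\dots,f_r)\in \qq\cap I^t\subseteq \qq L\subseteq\mm L .$$
Setting $x_1=0$ in the coefficients of $\Phi$ gives a nonzero form $\Psi\in k[y_1,\dots,y_r]$ of degree $t$. The element $w=\Psi(f_1,\dots,f_r)\in I^t$ differs from $\Phi(f_1,\dots,f_r)$ by an element of $x_1I^t$. Therefore
$$w\in\mm L\subseteq\overline{\mm I^t}.$$
An equation of integral dependence of degree $N$ now gives
$$w^N\in\sum_{j=1}^N(\mm I^t)^jw^{N-j}\subseteq\mm I^{tN}.$$
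So the class of $w$ in $F_t$ is nilpotent. This contradicts the choice of $f_1,\dots,f_r$.
\end{proof}

\begin{Corollary}\label{ass}
Let $I\subset R$ be generated in degrees at most $d$. Let $\pp$ be a prime of height $h\ge2$ which is associated to $R/\overline{I^s}$ for some $s$. Then $\pp$ is associated to both $R/I^t$ and $R/\overline{I^t}$ for all $t\ge d^{h-2}$. In particular, $\astabb(I)\le d^{n-2}$ if $n\ge2$.
\end{Corollary}

\begin{proof}
By McAdam's theorem \cite[Section 5.4]{SH}, such a prime satisfies $\ell(I_\pp)=h$. Apply Theorem \ref{burch} with $r=h$. Primes of height one containing $I$ are minimal over $I$, so they are associated for every $t$.
\end{proof}

\begin{Corollary}\label{dstab}
Let $I$ be a homogeneous ideal generated in degrees at most $d$, with $\ell\ge2$. If $\ell=n$ or $\G$ is Cohen--Macaulay, then
$$\dstab(I)\le d^{\ell-2}.$$
\end{Corollary}

\begin{proof}
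In both cases $\depth R/I^t\ge n-\ell$ for all $t$; for the second case see Theorem \ref{formula} below. By Theorem \ref{burch}, equality holds for $t\ge d^{\ell-2}$.
\end{proof}

\begin{Corollary}
Let $I$ be a homogeneous ideal of height $c$, generated in degrees at most $d$, which is a complete intersection at each minimal prime. If $R/I^t$ or $R/\overline{I^t}$ is Cohen--Macaulay for a single $t\ge d^{c-1}$, then $I$ is a complete intersection.
\end{Corollary}

\begin{proof}
If $\ell\ge c+1$, then Theorem \ref{burch} with $r=c+1$ shows that both rings have depth less than $n-c$. Hence $\ell=c$. By Cowsik and Nori \cite{CN}, a generically complete intersection whose analytic spread equals its height is a complete intersection.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%

\section{Cremona transformations}

In this section we show that the threshold of Theorem \ref{burch} cannot be lowered. Let $n\ge2$. Let $f_1,\dots,f_n$ be forms of degree $d$ defining a birational map of $\PP^{n-1}$, and put $I=(f_1,\dots,f_n)$. Then $F\cong k[f_1,\dots,f_n]$ is a polynomial ring, so $\ell=n$. Let $\delta$ be the least degree of forms defining the inverse map.

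Costa, Ramos and Simis \cite{CRS} used the inverse map to produce elements of symbolic powers. Their construction is the ``if'' part of the next result.

\begin{Proposition}\label{cremona}
We have $\depth R/\overline{I^t}=0$ if and only if $t\ge\delta$.
\end{Proposition}

\begin{proof}
If $t\ge\delta$, there are forms $g_1,\dots,g_n$ of degree $t$ and a nonzero polynomial $w$ with $g_i(f_1,\dots,f_n)=x_iw$ for all $i$. Then $\mm w\subseteq I^t$. On the other hand $w\notin\overline{I^t}$, because $\deg w=td-1$.

Conversely, let $w\notin\overline{I^t}$ be a form of degree $e$ with $\mm w\subseteq\overline{I^t}$. Then $e\ge td-1$. Each $x_iw$ satisfies a homogeneous equation of integral dependence, whose $j$-th coefficient lies in
$$(I^{tj})_{j(e+1)}\subseteq(\mm^{e+1-td}I^t)^j.$$
If $e\ge td$, it follows that $\mm w\subseteq\overline{\mm I^t}$. The valuative criterion then gives $w\in\overline{I^t}$, a contradiction. Hence $e=td-1$.

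The same equations now show that $x_iw$ is integral over $k[f_1,\dots,f_n]$. By birationality, $x_iw/f_1^t$ is a rational function of the $f_j/f_1$. Since $k[f_1,\dots,f_n]$ is normal, $x_iw=g_i(f_1,\dots,f_n)$ for a form $g_i$ of degree $t$. These forms define the inverse map, so $t\ge\delta$.
\end{proof}

\begin{Theorem}\label{sharp}
For $n\ge2$ and $d\ge1$, the maximum of $\astabb(I)$ over all ideals of $R$ generated in degrees at most $d$ is $d^{n-2}$. It is attained by
$$I=\big(x_1^d,\ x_1^{d-1}x_2,\ x_1^{d-1}x_3-x_2^d,\ \dots,\ x_1^{d-1}x_n-x_{n-1}^d\big),$$
for which $\depth R/\overline{I^t}=0$ if and only if $t\ge d^{n-2}$.
\end{Theorem}

\begin{proof}
The upper bound is Corollary \ref{ass}. Denote the displayed generators by $f_1,\dots,f_n$. Put $u_i=x_i/x_1$ and $v_i=f_i/f_1$. Then
$$u_2=v_2,\qquad u_i=v_i+u_{i-1}^d\quad(3\le i\le n).$$
So $u_i$ is a polynomial of degree $d^{i-2}$ in $v_2,\dots,v_n$. Hence the map is birational and $\delta=d^{n-2}$. Apply Proposition \ref{cremona}.
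\end{proof}

\begin{Remark}
Theorem \ref{burch} and Proposition \ref{cremona} give $\delta\le d^{n-2}$ for every Cremona transformation. Thus Theorem \ref{burch} extends Gabber's bound on the degree of an inverse \cite{BCW} to all ideals.

In Corollary \ref{dstab} the exponent $\ell-2$ is optimal, by the normal monomial ideals constructed in \cite{Ho1}. We do not know whether the value $d^{\ell-2}$ itself is attained by ordinary powers for all $d$ and $\ell$.
\end{Remark}

%%%%%%%%%%%%%%%%%%%%%%

\section{A formula in terms of the canonical module}

In this section $(R,\mm,k)$ is any Gorenstein local ring of dimension $n$, and $I$ has positive height. Homogeneous ideals in polynomial rings are covered by localization. For a finitely generated graded $F$-module $M$ of dimension $\ell$ we put
$$a(M)=\max\{j\mid H^\ell_{F_+}(M)_j\ne0\}.$$
After an extension of $k$ there is a linear parameter for $M$, and it acts surjectively on $H^\ell_{F_+}(M)$. Hence $H^\ell_{F_+}(M)_j\neq0$ for all $j\le a(M)$.

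For Cohen--Macaulay $\G$ it is known that the minimum of the depth function is $n-\ell$, and that the function stays at this value once it gets there; see \cite{EH,NV}. We determine when this happens.

\begin{Theorem}\label{formula}
If $\G$ is Cohen--Macaulay, then $\depth R/I^t\ge n-\ell$ for all $t$, and equality holds exactly for $t\ge\dstab(I)$. Moreover,
$$\dstab(I)=1-a(\omega_\G/\mm\omega_\G).$$
If $\G$ is Gorenstein, then $\dstab(I)=a(\G)-a(F)+1$.
\end{Theorem}

\begin{proof}
Put $g=n-\ell$ and $M=\omega_\G/\mm\omega_\G$. Since $\omega_\G$ is faithful, $\dim M=\ell$. The ideal $\mm\G$ has grade $g$. By prime avoidance in $R$, there is a $\G$-regular sequence $z=z_1,\dots,z_g$ in $\mm$, acting in degree zero.

The ring $\G'=\G/z\G$ is Cohen--Macaulay of dimension $\ell$, with graded canonical module $\omega'=\omega_\G/z\omega_\G$. The sequence $z$ is regular on each $\G_j$. So $\depth\G_j\ge g$, with equality if and only if $(0:_{\G'}\mm)_j\ne0$. We have graded isomorphisms
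$$0:_{\G'}\mm\;\cong\;\Hom_{\G'}\big(F,\Hom_{\G'}(\omega',\omega')\big)\;\cong\;\Hom_{\G'}(M,\omega').$$
By graded local duality \cite[Section 3.6]{BH}, the component of degree $j$ of the last module is dual to $H^\ell_{F_+}(M)_{-j}$. Therefore $\depth\G_j=g$ if and only if $j\ge-a(M)$.

The exact sequences $0\to\G_{t-1}\to R/I^t\to R/I^{t-1}\to0$ show by induction that $\depth R/I^t\ge g$. They then give exact sequences
$$0\to H^g_\mm(\G_{t-1})\to H^g_\mm(R/I^t)\to H^g_\mm(R/I^{t-1}).$$
Hence $H^g_\mm(R/I^t)$ is zero for $t\le -a(M)$ and nonzero for $t\ge1-a(M)$.

If $\G$ is Gorenstein, then $\omega_\G=\G(a(\G))$. So $M=F(a(\G))$ and $a(M)=a(F)-a(\G)$.
\end{proof}

\begin{Corollary}\label{gorenstein}
Let $c=\height I$. Assume one of the following conditions:\par
{\rm (1)} $\G$ is Gorenstein and $I$ is generically a complete intersection,\par
{\rm (2)} $R$ is regular, $I$ is radical and unmixed, $I^t=I^{(t)}$ for all $t$, and $\G$ is Cohen--Macaulay.\par\noindent
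Then
$$\dstab(I)=1-c-a(F)\le\ell-c+1.$$
\end{Corollary}

\begin{proof}
Assume (1). Localizing $\omega_\G=\G(a(\G))$ at a minimal prime of $I$ of height $c$ gives $a(\G)=-c$. This proves the formula.

For the inequality we need $a(F)\ge-\ell$. We may extend $k$ to its algebraic closure. Since $H^\ell_{F_+}$ is right exact, we may then replace $F$ by a graded quotient domain of dimension $\ell$. Choose a linear Noether normalization $A\subseteq F$ for which the extension of fraction fields is separable. The trace is a nonzero element of degree zero of $\Hom_A(F,A)=\omega_F(\ell)$. Hence $H^\ell_{F_+}(F)_{-\ell}\ne0$.

That (2) implies (1) is known (compare \cite{HSV}), and we recall the argument. Let $S=R[IT,T^{-1}]$, so that $\G=S/T^{-1}S$ and $S$ is Cohen--Macaulay. By inverting $T^{-1}$, we identify $\omega_S$ with a graded submodule of $R[T,T^{-1}]$ which generates the unit ideal of that ring. For every minimal prime $P$ of $I$, the ring $\G_P$ is a polynomial ring in $c$ variables over a field. Hence $(\omega_S)_P=T^{c-1}S_P$.

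As $I^t=I^{(t)}$, the ring $\G$ embeds in the product of the $\G_P$. So every height one prime of $S$ containing $T^{-1}$ lies over some $P$. Thus $\omega_S$ and $T^{c-1}S$ agree at all primes of height one. Both satisfy Serre's condition $(S_2)$, so they are equal. Hence $S$ and $\G$ are Gorenstein.
\end{proof}

\begin{Example}
A squarefree monomial ideal with $I^t=I^{(t)}$ for all $t$ is normal. Its Rees algebra is Cohen--Macaulay by Hochster's theorem, and hence so is $\G$. Therefore Corollary \ref{gorenstein} computes $\dstab(I)$ for all unmixed ideals of this kind.

For a connected well-covered bipartite graph $G$ on $n$ vertices we have $c=n/2$ and $\ell=n-1$, and $F$ is the edge ring $k[G]$. We get
$$\dstab(I)=1-n/2-a(k[G])\le n/2.$$

For the maximal minors of a generic $p\times q$ matrix with $p<q$, we have $c=q-p+1$. Here $F$ is the coordinate ring of a Grassmannian and $a(F)=-q$. We recover the known value $\dstab(I)=p$.
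\end{Example}

%%%%%%%%%%%%%%%%%%%%%%

\section{The inversion degree}

We return to the polynomial ring $R$. Proposition \ref{cremona} suggests that $\dstab(I)$ measures how hard it is to invert the map defined by $I$. We now make this precise, allowing fibers of positive dimension.

Let $I$ be generated by forms of degree $d$, with $\ell\ge2$. We identify $F_t$ with $(I^t)_{td}$. Let $K$ be the field of all quotients $g/h$ with $g,h\in F_t$ for some $t$. It has transcendence degree $\ell-1$ over $k$. The subring
$$B=K[x_1,\dots,x_n]\subseteq k(x_1,\dots,x_n)$$
is a standard graded $K$-algebra of dimension $n-\ell+1$. It is the coordinate ring of the generic fiber of the map $\PP^{n-1}\dashrightarrow\operatorname{Proj}F$.

Let $W\subset K^n$ be the space of $K$-linear relations among $x_1,\dots,x_n$. We say that $I$ has {\it linear fibers} if $\dim W=\ell-1$, that is, if $B$ is a polynomial ring. See \cite{EU} for the connection between this condition and linear syzygies. In this case we define the {\it inversion degree} $\delta(I)$ as the least $t$ such that the Pl\"ucker coordinates of $W$ are proportional to elements of $F_t$, not all zero. If $\ell=n$, these coordinates are proportional to $\pm x_1,\dots,\pm x_n$, and $\delta(I)$ is the degree of the inverse map.

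\begin{Theorem}\label{inversion}
Assume that $\R$ is Cohen--Macaulay and $I$ has linear fibers, or that all powers of $I$ have linear resolutions. Then $I$ has linear fibers and
$$\dstab(I)=\delta(I).$$
\end{Theorem}

\begin{proof}
The Koszul homology $T_i=H_i(x_1,\dots,x_n;\R)$ is the direct sum of the $F$-modules
$$T_{i,j}=\bigoplus_t\Tor_i^R(I^t,k)_{td+i+j},\qquad j\ge0.$$
Inverting the nonzero homogeneous elements of $F$ and taking the part with $t=0$ is an exact operation. It turns $\bigoplus_t(I^t)_{td+j}$ into $B_j$. So $T_{i,j}$ has rank $\dim_KH_i(x_1,\dots,x_n;B)_{i+j}$ over $F$. If all powers have linear resolutions, then $T_{i,j}=0$ for $j>0$. The case $i=1$ then shows that $I$ has linear fibers.

Thus $B$ is a polynomial ring in both cases. Its Koszul homology is $\bigwedge^iW$, concentrated in degree $i$. So $T_{i,j}$ is a torsion module for $j>0$.

The module $T_{i,0}$ consists of the cycles in $\bigwedge^ik^n\otimes F$. Fix $0\ne f\in F_1$. An element $z\in\bigwedge^ik^n\otimes F_t$ is a cycle if and only if $z/f^t\in\bigwedge^iW$. Hence $T_{i,0}=0$ for $i\ge\ell$, and $T_{\ell-1,0}$ is nonzero exactly in the degrees $t\ge\delta(I)$.

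It remains to show that $T_i=T_{i,0}$ for $i\ge\ell-1$. This is clear in the case of linear resolutions. If $\R$ is Cohen--Macaulay, then $\mm\R$ has grade $n+1-\ell$. So $T_i=0$ for $i\ge\ell$, and $T_{\ell-1}$ embeds in the quotient of $\R$ by a regular sequence of length $n+1-\ell$. All associated primes of this quotient have dimension $\ell$. Thus $T_{\ell-1}$ is torsion-free over the domain $F$, and $T_{\ell-1}=T_{\ell-1,0}$.

We conclude that $\pd I^t\le\ell-1$, with equality exactly for $t\ge\delta(I)$.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%

\section{Normal monomial ideals}

For monomial ideals the fibers need not be linear, and convex geometry takes their place. Let $I$ be generated by monomials of one degree, and let $P\subset\RR^n$ be the convex hull of their exponents. Then $\dim P=\ell-1$. For $a\in\ZZ^n$ put
$$Q(a,t)=\{p\in\aff(tP)\mid p_i>a_i\text{ for all }i\}.$$
This is a bounded convex open subset of the affine hull of $tP$. We call it a {\it cell} if it is nonempty.

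\begin{Theorem}\label{cell}
Let $I$ be a normal monomial ideal generated in one degree. Then
$$\dstab(I)=\min\{t\ge1\mid tP\text{ contains a cell }Q(a,t)\}.$$
\end{Theorem}

\begin{proof}
The case $\ell=1$ is trivial, so let $\ell\ge2$. By normality, $x^b\in I^t$ if and only if $b\ge p$ for some $p\in tP$. For such a vector $b\in\NN^n$, put
$$D=\{p\in tP\mid p\le b\},\qquad D_i=\{p\in D\mid p_i\le b_i-1\},$$
and let $Q=Q(b-\1,t)$, where $\1=(1,\dots,1)$. The upper Koszul complex of $I^t$ in degree $b$ is the nerve of the polytopes $D_i$. Their union is $D\setminus Q$. By \cite[Theorem 1.34]{MS} and the nerve theorem,
$$\Tor_i^R(I^t,k)_b\cong\widetilde H_{i-1}(D\setminus Q;k).$$

The set $D\setminus Q$ is a compact polyhedron in the space $A=\aff(tP)$, which has dimension $\ell-1$. Hence $\pd I^t\le\ell-1$. By Alexander duality, $\widetilde H_{\ell-2}(D\setminus Q;k)\ne0$ if and only if the complement $(A\setminus D)\cup Q$ has a bounded connected component. All components of $A\setminus D$ are unbounded. So this happens if and only if $\emptyset\ne Q\subseteq D$. In particular, if $\pd I^t=\ell-1$, then $tP$ contains a cell.

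Conversely, let $Q(a,t)\subseteq tP$ be a cell. Increase the entries of $a$ for as long as $Q(a,t)$ stays nonempty. Then every $p\in Q(a,t)$ satisfies $p\le a+\1$. The above criterion with $b=a+\1$ gives $\pd I^t=\ell-1$.

Finally, the translate of a cell in $tP$ by a vertex of $P$ is a cell in $(t+1)P$.
\end{proof}

\begin{Example}
Let $e_i$ denote the unit vectors, and write $a(S)=\sum_{i\in S}a_i$. For a connected graph $G$ and $b\in\NN^n$, let $G^b$ be the parallelization, in which each vertex $i$ is replaced by $b_i$ copies.

If $G$ has a bipartition $(X,Y)$, the minimal cells have $a(X)=a(Y)=t-1$. Their closures have the vertices $a+e_i+e_j$ with $i\in X$ and $j\in Y$. So $\dstab(I)$ is the least $t$ for which there is such a vector $a$ with a perfect matching in every $G^{a+e_i+e_j}$. This accounts for the matching-covered graphs in \cite{LTT}.

If $\ell=n$, the closures of the minimal cells are simplices with vertices $a+e_i$. For a nonbipartite graph with normal edge ideal, the condition is therefore that every $G^{a+e_i}$ has a perfect matching with $t$ edges.

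Polymatroidal ideals are normal. If such an ideal has rank function $\rho$ on $V=\{1,\dots,n\}$ and $\ell=n$, then $\dstab(I)$ is the least $t$ for which the system
$$a(V)=t\rho(V)-1,\qquad a(S)<t\rho(S)\quad(\emptyset\ne S\subseteq V)$$
has an integral solution.
\end{Example}

In the next result the generators may have different degrees.

\begin{Theorem}\label{ntf}
Let $n\ge2$, and let $I$ be a squarefree monomial ideal with $I^t=I^{(t)}$ for all $t$. Then
$$\dstab(I)\le\min\{\ell+1,\,n-1\}.$$
\end{Theorem}

\begin{proof}
The ring $\G$ is Cohen--Macaulay. By Theorem \ref{formula}, it suffices to find one $t$ within the stated bound such that $\depth R/I^t\le n-\ell$.

We call the exponents of the minimal generators edges. The minimal primes of $I$ are the ideals $P_C=(x_i\mid i\in C)$ of the minimal vertex covers $C$, which we identify with $0/1$ vectors. Let
$$\Pi=\{y\in\RR_{\ge0}^n\mid y\cdot w\ge1\text{ for all edges }w\}.$$
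We say that $w$ is tight at $y$ if $y\cdot w=1$. By the hypothesis and blocking duality \cite[Section 9.2]{Sch}, the vertices of $\Pi$ are the minimal covers.

The largest dimension of a compact face of the Newton polyhedron of $I$ is $\ell-1$ \cite{Bi,Si}. Thus the edges tight at a strictly positive point of $\Pi$ span a space of dimension at most $\ell$, with equality at some such point $y^*$. Choose linearly independent edges $w_1,\dots,w_\ell$ tight at $y^*$. Let $U$ be the union of their supports, and put
$$\Lambda=\{y\in\RR^n_{\ge0}\mid y\cdot w_1=\dots=y\cdot w_\ell=1\}.$$

We claim that $\Lambda\subseteq\Pi$. Otherwise, the segment from $y^*$ to a point of $\Lambda\setminus\Pi$ would leave $\Pi$ at a strictly positive point. At that point an edge outside the span of $w_1,\dots,w_\ell$ would be tight, which is impossible.

So $\Lambda$ is a face of $\Pi$. It is the product of an orthant and a polytope $\sigma\subset\RR^U$ of dimension $|U|-\ell$. The vertices of $\sigma$ are exactly the minimal covers at which all $w_j$ are tight. Let $J$ be the intersection of the corresponding primes $P_C$. For $a=w_1+\dots+w_\ell$ we have
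$$I^{\ell+1}:x^a=\bigcap_C\,(P_C^{\ell+1}:x^a)=J.$$

The restriction to $U$ of the Stanley--Reisner complex of $J$ is the nerve of the sets $\sigma\cap\{y_i=0\}$, $i\in U$. Their union is the boundary of $\sigma$, a sphere of dimension $|U|-\ell-1$. Hochster's formula gives $\pd R/J\ge\ell$. Taking the colon of a monomial ideal by a monomial outside it does not decrease the depth \cite{Ra}. Hence $\depth R/I^{\ell+1}\le n-\ell$.

It remains to prove the bound $n-1$. If $|U|=\ell$, then $\sigma$ consists of the cover $U$, and the $w_j$ are unit vectors. So $I=P_U$ and $\dstab(I)=1$. We are left with the case $\ell=n-1$ and $|U|=n$.

In this case $\sigma$ is a segment with ends $C_1,C_2$, and $C_1\cup C_2=U$. Each $w_j$ is either a vertex of $C_1\cap C_2$ or a pair joining $C_1\setminus C_2$ to $C_2\setminus C_1$. The pairs are linearly independent, so they form a nonempty forest. Let $v$ be a leaf of this forest, lying in $w_\ell=\{u,v\}$.

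Suppose that $w_1,\dots,w_{\ell-1}$ are tight at a minimal cover $C$. Outside $v$, the vector $C$ then agrees with a point of the line through $C_1$ and $C_2$. The $u$-coordinate of this point is $0$ or $1$, so the point is $C_1$ or $C_2$. By minimality, $C=C_1$ or $C=C_2$. Hence $I^{\ell}:x^{a-w_\ell}=J$, and $\depth R/I^{n-1}\le n-\ell$.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%

\section{Quadratic binomials}

We conclude by showing that a formula like that for edge ideals cannot exist for all quadratic ideals. By a {\it quadratic binomial ideal} we mean an ideal generated by monomials of degree 2 and differences of two such monomials.

Let $J$ be a quadratic binomial ideal in $S=k[y_1,\dots,y_m]$. Put $\nn=(y_1,\dots,y_m)$ and $g=y_1y_2$. In the bigraded ring $C=S[v_1,\dots,v_m]$, let $U$ be the ideal generated by all $y_iv_j-y_jv_i$ and by the generators of $J$, with each monomial $y_iy_j$ ($i\le j$) replaced by $y_iv_j$. A form of bidegree $(p,q)$ with $p,q\ge1$ lies in $U$ if and only if the substitution $v_i\mapsto y_i$ takes it into $J$. Put
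$$A=(y)^2+(v)^2,\qquad Q=A+U,\qquad f=y_1v_2.$$
In $R=C[z_1,z_2,z_3,u_1,u_2,u_3]$ let $p_{ij}=z_iu_j$ for $i\ne j$, and let $p_{ii}=z_iu_i-f$. We consider the quadratic binomial ideal
$$I=QR+(p_{ij}\mid 1\le i,j\le3).$$

\begin{Proposition}\label{gadget}
{\rm (1)} If $g\nn^{2t-2}\not\subseteq J$, then $\depth R/I^t=0$.\par
{\rm (2)} If $g\nn^N\subseteq J$ for some $N$, then $\depth R/I^t>0$ for $t\gg0$.
\end{Proposition}

\begin{proof}
Let $I'=I+(f)$. As $f^2\in A^2$, we have $(I')^t=I^t+fI^{t-1}$. For $j\ne i$,
$$z_if=z_jp_{ij}-z_ip_{jj},\qquad u_if=u_jp_{ji}-u_ip_{jj}.$$
Moreover $y_if$ and $v_if$ lie in $A$. So the maximal ideal of $R$ annihilates $(I')^t/I^t$.

(1) Choose a monomial $\mu\in S$ of degree $2t-2$ with $g\mu\notin J$. Since $f\mu\in(I')^t$, it suffices to show that $f\mu\notin I^t$. Otherwise, $f\mu$ is a $k$-linear combination of products of $t$ generators of $I$. This is an identity in the subalgebra $C[z_iu_j]$, which is defined over $C$ by the $2$-minors of a generic matrix. Hence there is a $C$-algebra map $C[z_iu_j]\to C/(v)^2$ sending every $p_{ij}$ to zero. Applying it gives $f\mu\in Q^t+(v)^2$. In bidegree $(2t-1,1)$ this implies $f\mu\in U$. So $g\mu\in J$, a contradiction.

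(2) The module $\bigoplus_t(I')^t/I^t$ is generated over the Rees algebra of $I$ by the class of $f$. We show that each generator of $I$, taken in Rees degree one, acts nilpotently on this class.

For $2t\ge N$ we have $fA^t\subseteq UA^t$. Since $fU\subseteq A^2$, it follows that $fQ^t\subseteq Q^{t+1}$. This settles the generators of $Q$. For $\{i,j,l\}=\{1,2,3\}$ we have
$$p_{ij}(p_{ll}+f)=p_{il}p_{lj},\qquad (p_{ii}+f)(p_{jj}+f)=p_{ij}p_{ji}.$$
Hence $fp_{ij}$ and $f(p_{ii}+p_{jj})$ lie in $I^2$. Multiplying the second identity by $f$, we obtain $fp_{ii}^2\equiv f^3$ modulo $I^3$. So $p_{ii}^2$ acts like the element $f^2\in Q^2$, which acts nilpotently.

Therefore $I^t=(I')^t$ for $t\gg0$. Now $I'$ is the sum of the ideal $Q+(f)$ of $C$ and the ideal $(z)(u)$ of $k[z,u]$. So $R/(I')^t$ is a direct sum of $k[z,u]$-modules of the form $k[z,u]/((z)^j\cap(u)^j)$. The element $z_1+u_1$ is regular on each of them.
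\end{proof}

\begin{Theorem}\label{hard}
Over any fixed field, it is EXPSPACE-hard to decide whether a quadratic binomial ideal $I$ satisfies $\dstab(I)=1$. In particular, this cannot be decided in polynomial space.
\end{Theorem}

\begin{proof}
The selfcoverability problem has as input a finite presentation of a commutative semigroup and a word $\alpha$. It asks whether $\alpha$ is equivalent to $\alpha\beta$ for some nonempty word $\beta$. This problem is EXPSPACE-complete \cite{KM}.

After multiplying $\alpha$ by a new letter, we may assume that $\alpha$ is nonempty. Introduce new letters for products of two letters until $\alpha$ is a single letter $y_1$ and all words in the relations have length at most 2. Pad these words to length 2 with a further new letter $y_2$. Let $J$ be generated by the resulting binomials and by the monomials $y_1y_i$ with $i\ne2$.

Then $g\nn^N\subseteq J$ if and only if $y_1y_2^{N+1}\in J$. This means that the padded relations transform $y_1y_2^{N+1}$ into a multiple of some $y_1y_i$ with $i\ne2$. Such an $N$ exists if and only if $\alpha$ is selfcoverable.

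One can check in polynomial time whether $g\in J$. If so, then $\alpha$ is selfcoverable. If not, construct $I$ as above, which also takes polynomial time. By Proposition \ref{gadget}, we have $\depth R/I=0$, and the depth function is constant if and only if $\alpha$ is not selfcoverable. The last assertion follows from the space hierarchy theorem.
\end{proof}

\end{document}
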